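# Particle approximation of nonlocal transport with nonlinear mobility: singular kernels, rough data and a convergence rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco, Fagioli and Radici proved that a nonlocal follow-the-leader scheme converges to the entropy solution of a transport equation with nonlinear mobility, for smooth attractive kernels and BV data. We remove the BV assumption and admit singular repulsive kernels, including the logarithmic kernel and all locally integrable Riesz kernels. We prove strong $L^1$ convergence and an explicit error bound for the distribution functions, with a constant independent of the datum. We also prove that the limit equation is well posed. If the kernel is unbounded at the origin, uniqueness needs no entropy condition.

## 1. Introduction

We study
$$\partial_t\rho+\partial_x\big(f(\rho)\,(V-K'*\rho)\big)=0,\qquad f(\rho)=\rho v(\rho),\qquad x\in\mathbb R, \tag{1}$$
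where $v$ is nonincreasing and vanishes at a maximal density $M$.

**Known results.** Di Francesco, Fagioli and Radici [1] proved $L^1$ convergence of a deterministic particle scheme, without a rate. They assume $V=0$, an attractive $K$ with $K''$ locally Lipschitz, and compactly supported BV data. This has been extended as follows.

- Fagioli and Tse [2] allowed external fields, kernels of either sign, and $K=\pm|x|$.
- Radici and Stra [3] allowed $K'$ to jump at $0$, with $K$ of class $W^{3,1}_{\rm loc}$ up to the origin on each side.
- Marconi, Radici and Stra [4] obtained the sharp $L^1$ rate $N^{-1/2}$ for the scheme of [3].

All these results require BV data and a locally bounded force $K'$. So does the well-posedness theory of Chodron de Courcel [5]. The section "Future perspectives" of [3] (arXiv version) names Riesz and Lennard-Jones potentials as the most natural open extension, with the total variation bound as an obstacle.

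For *linear* mobility, singular kernels have been treated by modulated energies [6] and by viscosity solutions [7, 8]. Viscosity solutions of the integrated equation were used for fractional porous medium equations in [9], and for their finite difference approximation in [10].

**What is new.** For the schemes of [1] and of [2, 3] we obtain:

1. Strong convergence for repulsive Riesz, logarithmic and Lennard-Jones type singularities throughout the locally integrable range. This answers the question of [3] in that range, for saturating mobilities.
2. Strong convergence without BV data. This is new already for the kernels of [1]. For bounded forces we need only $W^{2,1}$ regularity on each side of the origin.
3. A convergence rate for the distribution functions, uniform over the data.
4. Existence, uniqueness and stability for (1) in the same generality.

We do not treat attractive forces that are unbounded at the origin, nor the time-dependent potentials and non-vanishing $v$ allowed in [3]. Our rate is in a weaker norm than that of [4].

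## 2. Setting and main theorem

Let $\mathcal D=\{\rho:\ 0\le\rho\le M,\ \int\rho=1\}$. The distribution function of $\rho$ is $F(x)=\int_{-\infty}^x\rho$.

**(H1)** $v:[0,\infty)\to[0,\infty)$ is Lipschitz, nonincreasing, and zero on $[M,\infty)$. The field $V$ is bounded and Lipschitz. We set $f=0$ outside $[0,M]$.

**(H2)** $K=K_0+K_1$. Here $K_0'=\alpha\operatorname{sgn}+k$, with $\alpha\in\mathbb R$, $k$ absolutely continuous and $k'\in L^1(\mathbb R)$. The singular part is
$$K_1(x)=\int_{|x|}^\infty (z-|x|)\,n(z)\,dz,$$
where $n\ge0$ is nonincreasing and right-continuous on $(0,\infty)$, vanishes on $[1,\infty)$, and satisfies $\|K_1\|_{L^1}=\int z^2n<\infty$.

We call $K$ *regular* if $\int n<\infty$. In that case $K_1$ can be absorbed into $K_0$. Note also that $K_1$ is bounded if and only if $\int zn<\infty$, that is, if and only if $K_1'\in L^1$.

**(H3)** $\bar\rho\in\mathcal D$. If $K$ is not regular, we also assume $\int|x|\bar\rho<\infty$ and $v(r)\ge c_0(M-r)$ for some $c_0>0$.

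The kernels $|x|^{-s}/s$ with $0<|s|<1$, and $-\log|x|$, satisfy (H2) with $n=K''\mathbf 1_{(0,1)}$. The kernels $|x|^{-s}-|x|^{-s'}$ with $0<s'<s<1$ satisfy it with $n=K''$ on a small interval.

### Solutions

Write the velocity field as $U=u+Z$, where
$$u[\rho]=V-K_0'*\rho,\qquad Z[\rho]=-\partial_x(K_1*\rho).$$
Since $K_0''$ is a finite measure, for $\rho,\tilde\rho\in\mathcal D$ we have
$$\|u[\rho]\|_{W^{1,\infty}}\le C,\quad \|u[\rho]-u[\tilde\rho]\|_\infty\le C\|F-\tilde F\|_\infty,\quad \|\partial_x(u[\rho]-u[\tilde\rho])\|_1\le C\|\rho-\tilde\rho\|_1. \tag{2}$$
Define
$$L\Phi(x)=\int_0^\infty\big(2\Phi(x)-\Phi(x+z)-\Phi(x-z)\big)n(z)\,dz,\qquad \mathcal E(\rho)=\int_0^\infty\|\rho(\cdot+z)-\rho\|_2^2\,n(z)\,dz.$$
Taylor's formula gives $L\Phi=-K_1*\Phi''$ for $\Phi\in C^{1,1}$. The symbol of $L$ is $m(\xi)=2\int(1-\cos\xi z)n(z)\,dz\le\xi^2\int z^2n$. Hence
$$\mathcal E(\rho)=\int m|\hat\rho|^2,\qquad |\hat Z|=\frac{m|\hat\rho|}{|\xi|},\qquad \|Z[\rho]\|_2^2\le \mathcal E(\rho)\int z^2n. \tag{3}$$

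**Definition.** A *weak solution* is a weakly continuous curve $\rho:[0,T]\to\mathcal D$ with $\int_0^T\mathcal E(\rho)\,dt<\infty$ that solves (1) in distributions.

If $K_1$ is unbounded, every weak solution is called *admissible*. If $K_1$ is bounded, a weak solution is *admissible* if, for all $c\in[0,M]$ and with $S=\operatorname{sgn}(\rho-c)$,
$$\partial_t|\rho-c|+\partial_x\Big[S\,(f(\rho)-f(c))\,U-f(c)\,K_1'*|\rho-c|\Big]+f(c)\,S\,\partial_xu\le0 \tag{4}$$
in distributions on $(0,T)\times\mathbb R$.

For $K_1=0$ this is the Kružkov condition used in [1]. The term containing $K_1$ equals $f(c)L|\rho-c|$, in analogy with fractional conservation laws [11].

For any weak solution, $F_t+f(\rho)U=0$ a.e. Moreover $F$ is uniformly continuous and, by Dini's theorem, tends to $0$ and $1$ as $x\to\mp\infty$, uniformly in $t$.

### Particles

Let $h=1/N$ and $x_0<\dots<x_N$. Put
$$I_i=[x_i,x_{i+1}),\quad d_i=|I_i|,\quad R_i=h/d_i,\quad R_{-1}=R_N=0,\quad v_i=v(R_i).$$
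Let $\rho^N=\sum_iR_i\mathbf 1_{I_i}$, with distribution function $F^N$. A *particle solution* is a $C^1$ curve with $\rho^N(0)\le M$ and
$$\dot x_i=v_iA_i-v_{i-1}B_i, \tag{5}$$
where $A_i,B_i\ge0$ are continuous in time and
$$A_i-B_i=U_i:=V(x_i)-h\sum_{j\ne i}K'(x_i-x_j),\qquad A_i+B_i\le|V(x_i)|+h\sum_{j\ne i}|K'(x_i-x_j)|.$$
Splitting each summand of $U_i$ into its positive and negative parts gives the scheme of [1]. Taking $A_i=U_i^+$ and $B_i=U_i^-$ gives the scheme of [2], called "sampled" in [3].

If $d_i\le h/M$, then $v_i=0$ and $\dot d_i\ge0$. Hence $\rho^N(t)\in\mathcal D$ for all $t$. For fixed $N$ the velocities are then bounded, so both schemes have global solutions by Peano's theorem.

Set
$$\sigma(h)=h+\int_0^1z\min(z,h)\,n(z)\,dz.$$
By dominated convergence, $\sigma(h)\to0$ as $h\to0$.

**Theorem.** *Assume (H1)–(H3) and let $T>0$. There is a constant $C$, depending only on $v,M,V,K$, such that the following hold.*

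**(a)** *There is exactly one admissible solution $\rho$ with $\rho(0)=\bar\rho$. Any two admissible solutions satisfy*
$$\|F(t)-\tilde F(t)\|_\infty\le e^{Ct}\|F(0)-\tilde F(0)\|_\infty.$$

**(b)** *Every particle solution satisfies*
$$\|F^N(t)-F(t)\|_\infty\le Ce^{Ct}\Big(\|F^N(0)-F(0)\|_\infty+\sqrt{\sigma(1/N)}\Big).$$

**(c)** *If $\rho^N(0)\to\bar\rho$ in $L^1$, then $\rho^N\to\rho$ in $L^1((0,T)\times\mathbb R)$. If $K$ is regular, the convergence holds in $C([0,T];L^1(\mathbb R))$.*

The resulting rates are:

| Kernel | Rate in (b) |
|---|---|
| $K_1$ bounded, including regular kernels and Riesz kernels with $-1<s<0$ | $N^{-1/2}$ |
| Logarithmic | $(\log N/N)^{1/2}$ |
| Riesz, $0<s<1$ | $N^{-(1-s)/2}$ |

The first rate is optimal in its class (Section 8). We do not claim that the other two are.

**Initial data.** We will use the following fact. For a tight family of densities $\rho^N$ and any $\delta>0$,
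$$h\,\#\{j:\ d_j>\delta\}\to0\quad\text{uniformly as }N\to\infty. \tag{6}$$
Indeed, at most $2R/\delta+2$ such cells meet $[-R,R]$, and the others carry little mass when $R$ is large.

Now choose $F(0,x_i(0))=ih$ for $0<i<N$, with any $d_0,d_{N-1}\ge h/M$. This includes the choice in [1]. Then $\|F^N(0)-F(0)\|_\infty\le h$.

Moreover $\rho^N(0)\to\bar\rho$ in $L^1$. The end cells and the cells longer than $\delta$ carry vanishing mass by (6). On the other cells $\rho^N(0)$ is the cell average of $\bar\rho$, so it suffices to approximate $\bar\rho$ in $L^1$ by a function in $C_c$.

**Growing kernels and the theorem of [1].** Suppose the particles stay in a bounded interval independent of $N$. Then it is enough that $k'\in L^1_{\rm loc}$ and that $V$ is locally Lipschitz, since both $k$ and $V$ can be made constant far away. Uniqueness then holds among solutions with bounded support.

For bounded initial configurations this confinement holds in two cases:

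- $V=0$ and $K$ is attractive, since then $\dot x_0\ge0\ge\dot x_N$.
- $K_1$ is bounded and $V,k$ grow at most linearly, by Gronwall's lemma.

The first case contains the setting of [1]. There the Theorem removes the BV hypothesis, makes the $L^1$ convergence uniform in time, and gives the rate $N^{-1/2}$ in (b).

### Conventions

Put $\kappa(z)=\int_z^\infty n$, so that $K_1'(x)=-\operatorname{sgn}(x)\kappa(|x|)$. Let $\lambda$ be the positive measure with $n(z)=\lambda((z,\infty))$.

The reflection $x\mapsto-x$, $F\mapsto1-F(-\,\cdot)$ preserves the class of equations, solutions and schemes. It therefore suffices to prove one-sided estimates.

We split $U_i=\tilde u(x_i)+Z_i$, where
$$\tilde u=V-\alpha(2F^N-1)+hk(0)-h\sum_{j=0}^Nk(\cdot-x_j),\qquad Z_i=h\sum_{j<i}\kappa(x_i-x_j)-h\sum_{j>i}\kappa(x_j-x_i).$$
Comparing $k(x-x_j)$ with the average of $k(x-\cdot)$ over $I_j$ gives
$$\|\tilde u-u[\rho^N]\|_\infty\le Ch,\qquad \|(\tilde u-u[\rho^N])'\|_1\le Ch+h\sum_{j<N}\sup_{|z|\le d_j}\|k'(\cdot+z)-k'\|_1. \tag{7}$$

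## 3. Admissible solutions are viscosity solutions

For unbounded kernels, a commutator estimate in the spirit of [12] replaces the entropy condition.

**Lemma 1.** *Let $K_1$ be unbounded and let $\rho$ be a weak solution. Set*
$$a_r(t)^2=r^{-2}\int_0^r\|\rho(t,\cdot+z)-\rho(t)\|_2^2\,dz,$$
*and define $b_r$ in the same way with $Z[\rho]$ in place of $\rho$. Then, with norms in $L^2(0,T)$,*
$$\liminf_{r\to0}\|a_r\|=0,\qquad \lim_{r\to0}\|a_r\|\,\|b_r\|=0.$$

*Proof.* By Fubini's theorem,
$$\int r^2\|a_r\|^2\lambda(dr)=\int_0^T\mathcal E(\rho)\,dt<\infty,\qquad \int r^2\lambda(dr)=2\int zn=\infty.$$
Since $\lambda$ is finite away from $0$, the first claim follows.

We have $\int_0^r(1-\cos\xi z)\,dz\asymp r\min(1,r^2\xi^2)$. Therefore
$$m(\xi)\asymp m_*(\xi):=\int z\min(1,z^2\xi^2)\,\lambda(dz),\qquad \min(1,r^2\xi^2)\le\frac{m_*(\xi)}{m_*(1/r)}\le\max(1,r^2\xi^2).$$
Plancherel's theorem and (3) give
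$$\|b_r\|^2\le\frac Cr\iint\min(1,r^2\xi^2)\frac{m_*(\xi)}{\xi^2}\,m|\hat\rho|^2\,d\xi\,dt\le Cr\,m_*(1/r)\int_0^T\mathcal E(\rho)\,dt,$$
$$r\,m_*(1/r)\|a_r\|^2\le C\iint\min(1,r^2\xi^2)\,m_*(1/r)\,|\hat\rho|^2\,d\xi\,dt.$$
The last integrand is at most $m_*|\hat\rho|^2$, which is integrable. It tends to zero pointwise, because $r^2m_*(1/r)=\int z\min(r^2,z^2)\lambda(dz)\to0$. Dominated convergence gives the second claim. ∎

**Lemma 2.** *Let $\rho$ be admissible. Let $\Phi\in C^1((0,T)\times\mathbb R)$, with $\Phi_x$ Lipschitz in $x$ uniformly in $t$. If $F-\Phi$ has a global maximum at $P_0=(t_0,x_*)$, then*
$$\Phi_t+f(\Phi_x)\big(u[\rho]+L\Phi\big)\le0\quad\text{at }P_0. \tag{8}$$
*At a global minimum the reverse inequality holds.*

*Proof.* By reflection we need only treat maxima. Put $p=\Phi_x(P_0)\in[0,M]$. The left side of (8) is a continuous function of $(t,x)$. Suppose it is positive at $P_0$. After adding to $\Phi$ a constant and $\gamma|P-P_0|^2$ with $\gamma>0$ small, it is still positive, and
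$$W:=F-\Phi\le-\gamma|P-P_0|^2,\qquad W(P_0)=0.$$

*Case 1: $K_1$ is bounded.* Then $U$ is bounded and continuous, $F$ is Lipschitz, and $Z=LF$ pointwise. Since $LF\ge L\Phi$ at $P_0$, we have $\delta:=(\Phi_t+f(p)U)(P_0)>0$.

For small $\theta>0$, the function $\zeta=(W+\theta)_+$ is Lipschitz with compact support. The open sets $O_\theta=\{W>-\theta\}$ shrink to $P_0$ as $\theta\to0$. Almost everywhere on $O_\theta$, with uniform errors,
$$W_x=\rho-p+o(1),\qquad W_t=-(f(\rho)-f(p))U-\delta+o(1).$$
Consequently
$$|\rho-p|W_t+\operatorname{sgn}(\rho-p)(f(\rho)-f(p))UW_x=-\delta|\rho-p|+o(1).$$

Test (4) with $\zeta$ and $c=p$. The term containing $\partial_xu$ is $O(\theta|O_\theta|)$. The function $H=K_1'*|\rho-p|$ is uniformly continuous in $x$, uniformly in $t$. Thus
$$\iint H\zeta_x=\iint\big(H(t,x)-H(t,x_*)\big)\zeta_x=o(|O_\theta|).$$
It follows that $\iint_{O_\theta}|\rho-p|=o(|O_\theta|)$. But then
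$$0=\iint\zeta_t=\iint_{O_\theta}W_t=(-\delta+o(1))|O_\theta|,$$
a contradiction.

*Case 2: $K_1$ is unbounded.* Choose a rectangle $[t_1,t_0]\times[x_*-\ell,x_*+\ell]$ on which the left side of (8) is positive. Take $t_1<t_0$ so close to $t_0$ that $W(t,x_*)>-\gamma\ell^2/2$ on $[t_1,t_0]$.

A superscript $r$ will denote the average over $[x-r/2,x+r/2]$. For small $r$ and $t\in[t_1,t_0]$, the maximum $\mu_r(t)=\max_xW^r(t,x)$ is attained only in the rectangle. Since $F_t\in L^2$, the curve $t\mapsto F^r(t)$ is absolutely continuous and a.e. differentiable in the supremum norm. So $\mu_r$ is absolutely continuous. For a.e. $t$, at a maximum point,
$$\mu_r'=-(f(\rho)U)^r-\Phi^r_t,\qquad \rho^r=\Phi_x^r,\qquad Z^r=LF^r\ge L\Phi^r.$$

The variances of $\rho$ and $Z$ on any interval of length $r$ are at most $a_r^2$ and $b_r^2$. Hence
$$(f(\rho)U)^r\ge f(\rho)^r\,(u+Z^r)-Cr-Ca_rb_r,\qquad |f(\rho)^r-f(\rho^r)|\le Ca_r.$$
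Since $f(\rho)^r\ge0$, we may first replace $Z^r$ by the bounded quantity $L\Phi^r$, and then $f(\rho)^r$ by $f(\Phi^r_x)$. This gives
$$\mu_r'\le-\big[\Phi_t^r+f(\Phi_x^r)(u+L\Phi^r)\big]+C(r+a_r+a_rb_r).$$
The bracket is positive for small $r$. By Lemma 1, $\liminf_{r\to0}(\mu_r(t_0)-\mu_r(t_1))\le0$. This is impossible, because $\mu_r(t_0)\to0$ and $\mu_r(t_1)\le-\gamma(t_0-t_1)^2$. ∎

## 4. The error estimate

Writing the singular force through rounded test functions is an idea used in [7, 8]. The next lemma quantifies the cancellation between the rounding errors on the two sides of a particle. The bound is uniform down to vacuum.

**Lemma 3 (consistency).** *Fix a time. Let $\Phi:\mathbb R\to[0,\infty)$ be $C^{1,1}$, with $0\le\Phi'\le M$ and $|\Phi''|\le\Lambda$, where $\Lambda\ge1$. Suppose $\Phi(x_j)\ge jh$ for all $j$, with equality for some $j=i\ge1$. Then, with $p=\Phi'(x_i)$,*
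$$p\,\dot x_i\ge f(p)\big(u[\rho^N]+L\Phi\big)(x_i)-C\Lambda\sigma(h).$$

*Proof.* We may assume $p>0$. For $z\ge0$ let $\Phi_\pm(z)=\pm(\Phi(x_i\pm z)-\Phi(x_i))$. These functions are nondecreasing, and
$$|\Phi_\pm'(z)-p|\le\Lambda z,\qquad |\Phi_\pm(z)-pz|\le\Lambda z^2/2.$$

*Step 1: the mobility.* If $i<N$, then $h\le\Phi_+(d_i)$ gives $R_i-p\le\Lambda d_i/2$. Hence $p(R_i-p)_+\le\Lambda h/2$, which is also true for $i=N$.

Next take $z=\min(d_{i-1},p/\Lambda)$. Then
$$h\ge\Phi_-(z)\ge pz-\Lambda z^2/2\ge pz/2.$$
If $z=d_{i-1}$, this gives $p-R_{i-1}\le\Lambda z/2\le\Lambda h/p$. Otherwise it gives $p^2\le2\Lambda h$. In both cases $p(p-R_{i-1})_+\le2\Lambda h$.

Since $v$ is nonincreasing and Lipschitz, we obtain
$$p\,\dot x_i\ge f(p)U_i-C\Lambda h(A_i+B_i).$$
All gaps are at least $h/M$, so
$$A_i+B_i\le C+2h\sum_{l\ge1}\kappa(lh/M)\le C+2M\int_{h/M}^\infty zn\,dz\le C\sigma(h)/h.$$
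By (7) and $f(p)\le v(0)p$, it remains to prove
$$p\,\big(Z_i-L\Phi(x_i)\big)\ge-C\Lambda\sigma(h). \tag{9}$$

*Step 2: counting particles.* Let $N_+(z)$ and $N_-(z)$ count the particles in $(x_i,x_i+z]$ and $[x_i-z,x_i)$. Then $Z_i=h\int(N_--N_+)n\,dz$. The hypotheses give
$$hN_+\le\Phi_+,\qquad \Phi_-\le h(N_-+1).$$
For the second inequality, use the first particle to the left of $x_i-z$, or use $\Phi\ge0$ if there is none.

Define $\omega_+=\Phi_+-h\lfloor\Phi_+/h\rfloor$ and $\omega_-=\Phi_--h(\lceil\Phi_-/h\rceil-1)$. Both take values in $[0,h]$. Since $N_\pm$ are integers and $L\Phi(x_i)=\int(\Phi_--\Phi_+)n$,
$$Z_i-L\Phi(x_i)\ge\int(\omega_+-\omega_-)n\,dz=\int Y(r)\,\lambda(dr),\qquad Y(r):=\int_0^r(\omega_+-\omega_-)\,dz.$$
For $0<z<h/M$ we have $\omega_\pm=\Phi_\pm$, and so $|\omega_+-\omega_-|\le\Lambda z^2$. This justifies the use of Fubini's theorem. It also gives $p|Y(r)|\le M\Lambda r^3$ for $r\le h/M$.

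*Step 3: cancellation.* Let $\Omega$ be the $h$-periodic function equal to $y(y-h)/2$ on $[0,h]$. It is $h/2$-Lipschitz. Since $\Phi_\pm'=0$ a.e. on each level set of $\Phi_\pm$, we have $(\Omega\circ\Phi_\pm)'=(\omega_\pm-h/2)\Phi_\pm'$ a.e. Thus
$$\Big|p\int_0^r(\omega_\pm-h/2)\,dz-\Omega(\Phi_\pm(r))\Big|\le\frac{h\Lambda r^2}4,\qquad |\Omega(\Phi_+(r))-\Omega(\Phi_-(r))|\le\frac{h\Lambda r^2}2.$$
Together with Step 2, this gives $p|Y(r)|\le\Lambda r^2\min(h,Mr)$ for all $r$. Finally,
$$\int r^2\min(h,r)\,\lambda(dr)\le3\int z\min(h,z)\,n\,dz,$$
which proves (9). ∎

**Proposition 4.** *Let $G$ be the distribution function of an admissible solution. Let $F$ be that of a particle solution, with $\sigma=\sigma(h)$, or of another admissible solution, with $h=\sigma=0$. Then $e(t)=\|F(t)-G(t)\|_\infty$ satisfies*
$$e(t)\le e^{Ct}\big(e(0)+C(1+t)\sqrt\sigma\big).$$

*Proof.* We double the variables as in [13], and insert a common test function by Lasry–Lions regularization [14].

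In the particle case, let $\Sigma\subset[0,T]\times\mathbb R$ be the union of the trajectories and the region $\{x\le x_0(t)\}$. Otherwise let $\Sigma=[0,T]\times\mathbb R$. For $\varepsilon\in(0,1]$ and $\gamma>0$, set
$$\beta(t)=e(0)+M^2\varepsilon+C_1\int_0^t\Big(e+\varepsilon+\frac\sigma\varepsilon\Big)+\frac\gamma{T-t}.$$
We claim that $F-G\le\beta$ on $\Sigma\cap\{t<T\}$, provided $C_1$ is large enough in terms of $v,M,V,K$.

Suppose not. Equip $\mathbb R^2$ with the Euclidean norm $\|(t,x)\|^2=t^2/\tau+x^2/\varepsilon$. The function
$$(F-\beta)(P)-G(Q)-\tfrac12\|P-Q\|^2,\qquad P\in\Sigma\cap\{t<T\},\quad Q\in[0,T]\times\mathbb R,$$
has a positive supremum. Because $F$ and $G$ have the same uniform limits at infinity, it is attained at some $P_0=(t_0,x_*)$ and $Q_0=(t_0',y_*)$. We have
$$t_0\le T-\gamma,\qquad |t_0-t_0'|\le\sqrt{2\tau},\qquad |x_*-y_*|\le M\varepsilon,$$
the last because $G$ is $M$-Lipschitz in space.

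At time zero,
$$F(0,x)-G(0,y)-\frac{(x-y)^2}{2\varepsilon}\le e(0)+\frac{M^2\varepsilon}2<\beta(0).$$
By uniform continuity, $t_0,t_0'\in(0,T)$ for small $\tau$. In the particle case, $F(P_0)>0$ forces $x_*=x_i(t_0)$ with $i\ge1$.

*A common test function.* Let $\ell(z)=\langle P_0-Q_0,z\rangle$, in the inner product of $\|\cdot\|$. Put
$$\underline w(a)=(F-\beta)(P_0+a)-(F-\beta)(P_0)-\ell(a),\qquad w(b)=G(Q_0+b)-G(Q_0)-\ell(b).$$
Extend them by $-\infty$ and $+\infty$ respectively outside the domains above. Maximality says that $\underline w(a)-w(b)\le\frac12\|a-b\|^2$. Define the finite functions
$$w_1(a)=\inf_b\big[w(b)+\tfrac12\|a-b\|^2\big],\qquad w_2(z)=\sup_a\big[w_1(a)-\|a-z\|^2\big].$$
Then $\underline w\le w_1\le w_2\le w$, and all four vanish at $0$. The function $w_2+\|\cdot\|^2$ is convex. Also
$$w_2(z)-\|z\|^2=\sup_a\big[w_1(a)-\tfrac12\|a\|^2-\tfrac12\|a-2z\|^2\big]$$
is concave, because the bracket is jointly concave in $(a,z)$.

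Hence $\Theta=w_2+\ell$ is $C^{1,1}$, with $|\Theta_{xx}|\le2/\varepsilon$. The two regularizations preserve order and commute with translations and with adding constants. So $\Theta$ inherits $0\le\Theta_x\le M$ from $G$.

By construction, $(F-\beta)(P_0)+\beta(t)+\Theta(P-P_0)$ touches $F$ from above on $\Sigma$ at $P_0$. Likewise $G(Q_0)+\Theta(Q-Q_0)$ touches $G$ from below at $Q_0$. Write $p=\Theta_x(0)$, and let $u_F,u_G$ be the fields $u$ of the two densities. Then
$$\beta'(t_0)+\Theta_t(0)+f(p)\big(u_F(P_0)+L\Theta(0)\big)\le C\sigma/\varepsilon,$$
$$\Theta_t(0)+f(p)\big(u_G(Q_0)+L\Theta(0)\big)\ge0.$$
For admissible solutions these inequalities are Lemma 2. For particles, differentiation along $x_i(t)$ gives $\beta'(t_0)+\Theta_t(0)+p\dot x_i=0$, and we apply Lemma 3. The test function is nonnegative, as that lemma requires, because it is nondecreasing in $x$ and nonnegative for $x\le x_0(t)$.

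Subtracting and using (2), we find
$$\beta'(t_0)\le C\big(e(t_0)+\varepsilon+\sigma/\varepsilon\big)+o(1)\qquad(\tau\to0).$$
This is false if $C_1\ge C$, and the claim follows.

By monotonicity in $x$, the claim gives $F-G\le\beta+h$ everywhere. Reflection gives the same bound for $G-F$. Let $\gamma\to0$ and apply Gronwall's lemma. Finally take $\varepsilon=\sqrt\sigma$, or let $\varepsilon\to0$ if $\sigma=0$. The case $\sigma>1$ is trivial, since $e\le1$. ∎

Proposition 4 proves (a) and (b), except for existence. The next three sections prove existence and (c).

## 5. A discrete dissipation inequality

**Lemma 5.** *Let $\eta\in C^2[0,M]$ be convex with $\eta(0)=0$. Set $g(r)=\int_0^rf\eta''$ and $\Gamma(a,b)=(g(a)-g(b))(a-b)$. Then $\rho=\rho^N$ satisfies*
$$\frac d{dt}\int\eta(\rho)+\sum_{i=0}^ND_i+\iint_{x<y}\Gamma(\rho(x),\rho(y))\;n\Big(y-x+\frac h{\max(\rho(x),\rho(y))}\Big)\,dx\,dy\le C\|g'\|_\infty.$$
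*Here $n(\infty)=0$, the constant $C$ depends only on $M,V,K_0$, and*
$$D_i=\int_{R_{i-1}}^{R_i}r\eta''(r)\big[A_i(v(r)-v_i)+B_i(v_{i-1}-v(r))\big]dr\ge0.$$

*Proof.* The sign of $D_i$ follows from the monotonicity of $v$. Put $g_i=g(R_i)$ and $\pi_i=R_i\eta'(R_i)-\eta(R_i)$. Summation by parts gives
$$\frac d{dt}\sum_id_i\eta(R_i)=\sum_{i=0}^N(\pi_i-\pi_{i-1})\dot x_i=-\sum_{i=0}^ND_i-\sum_{i=0}^{N-1}g_i(U_{i+1}-U_i).$$
The contribution of $\tilde u$ is $-\int g(\rho)\tilde u'\le\|g'\|_\infty\int\rho|\tilde u'|\le C\|g'\|_\infty$.

For $0\le i<j<N$, put $w_{ij}=h[\kappa(x_j-x_i)-\kappa(x_{j+1}-x_{i+1})]$. Shifting the summation index in $Z_{i+1}$ gives
$$Z_{i+1}-Z_i=\sum_{j>i}w_{ij}-\sum_{j<i}w_{ji}+h\kappa(x_N-x_i)+h\kappa(x_{i+1}-x_0).$$
Therefore
$$\sum_ig_i(Z_{i+1}-Z_i)=\sum_{i<j}(g_i-g_j)w_{ij}+h\sum_ig_i\big[\kappa(x_N-x_i)+\kappa(x_{i+1}-x_0)\big].$$

Suppose $d_i\le d_j$. Since $n$ is nonincreasing,
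$$w_{ij}=h\int_0^{d_j-d_i}n(x_j-x_i+z)\,dz\ge h\Big(1-\frac{d_i}{d_j}\Big)\int_{I_j}n(y-x_i)\,dy\ge(R_i-R_j)\iint_{I_i\times I_j}n(y-x+d_i).$$
Here $d_i=h/\max(R_i,R_j)$ and $g_i\ge g_j$. The case $d_i>d_j$ is symmetric. Similarly,
$$h\kappa(x_N-x_i)\ge R_i\iint_{I_i\times(x_N,\infty)}n(y-x+d_i),$$
and the same holds at the left end. Summing these bounds proves the lemma. ∎

## 6. Regular kernels

Let $K$ be regular. Absorb $K_1$ into $K_0$, so that $U=u$ and $U_i=\tilde u(x_i)$. Assume $\rho^N(0)\to\bar\rho$ in $L^1$.

Now $A_i+B_i\le C$. Thus the densities $\rho^N(t)$, $t\le T$, are tight, and the $F^N$ are uniformly Lipschitz in $(t,x)$. Along a subsequence, $F^N$ converges uniformly. In Steps 1–3 we write $\rho=\rho^N$ and $u=u[\rho^N]$.

**Step 1: two error terms.** Put $\psi=\tilde u-u$. By (6), (7) and continuity of translations in $L^1$,
$$\sup_t\big(\|\psi\|_\infty+\|\psi'\|_1\big)\to0. \tag{10}$$

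Let $\Delta_i=|v_i-v_{i-1}|$, and apply Lemma 5 with $\eta=r^2/2$. Each of $|v(r)-v_i|$ and $|v(r)-v_{i-1}|$ is at least $\Delta_i/2$ on a subinterval of length $\Delta_i/(2\operatorname{Lip}v)$ between $R_{i-1}$ and $R_i$. Hence $(A_i+B_i)\Delta_i^3\le CD_i$. Hölder's inequality gives
$$\int_0^Th\sum_i(A_i+B_i)\Delta_i\,dt\le C_Th^{1/3}.$$

Let $b$ be the piecewise linear function with $b(x_i)=\dot x_i$, and put $E=\rho b-f(\rho)u$. On $I_i$, (5) and (7) give
$$|b-v_iu|\le B_i\Delta_i+A_{i+1}\Delta_{i+1}+C(h+\min(1,d_i)).$$
With (6), this yields
$$\|E\|_{L^1((0,T)\times\mathbb R)}\to0. \tag{11}$$

**Step 2: approximate entropy inequality.** Fix $c\in[0,M]$. Put $S=\operatorname{sgn}(\rho-c)$ and $S_i=\operatorname{sgn}(R_i-c)$. For $0\le\varphi\in C^1\cap W^{1,1}(\mathbb R)$, the derivative of $\int|\rho-c|\varphi$ is, for a.e. $t$,
$$\mathcal T_c(\varphi):=\sum_iS_i\dot R_i\int_{I_i}\varphi+\sum_i\big(|R_{i-1}-c|-|R_i-c|\big)\dot x_i\varphi(x_i).$$
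On $I_i$ we have $\dot R_i=-R_ib'$. Integration by parts on each cell gives
$$\mathcal T_c(\varphi)=\int S\rho b\,\varphi'+c\sum_i(S_i-S_{i-1})\dot x_i\varphi(x_i).$$

If $S_i>S_{i-1}$, then $v_i\le v(c)\le v_{i-1}$, so $\dot x_i\le v(c)U_i$. If $S_i<S_{i-1}$, these inequalities are reversed. So the last term is at most $-f(c)\int S(\tilde u\varphi)'$. For every $t$ and $c$ we obtain
$$\mathcal T_c(\varphi)\le\int S\big[(f(\rho)-f(c))u\varphi'-f(c)u'\varphi\big]+\int|E\varphi'|+f(c)\int|(\psi\varphi)'|. \tag{12}$$

**Step 3: compactness.** We propagate an averaged modulus of continuity, in the spirit of Kružkov's doubling and of [15]. Let $\chi_r(z)=r/(\pi(r^2+z^2))$, so that $|z\chi_r'|\le2\chi_r$. Set
$$J_r(t)=\iint\chi_r(x-y)\,|\rho(x)-\rho(y)|\,dx\,dy.$$
This is a finite sum over pairs of cells. Differentiating it gives $J_r'=2\int\mathcal T_{\rho(y)}(\chi_r(\cdot-y))\,dy$ for a.e. $t$.

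Now write $S=\operatorname{sgn}(\rho(x)-\rho(y))$ and $q=S\,(f(\rho(x))-f(\rho(y)))$. Insert (12) and symmetrize in $x,y$:
$$J_r'\le\iint q\big[(u(x)-u(y))\chi_r'+u'(y)\chi_r\big]+\iint Sf(\rho(y))\big(u'(y)-u'(x)\big)\chi_r+C_r\big(\|E\|_1+\|\psi\|_\infty+\|\psi'\|_1\big).$$
Here $\chi_r$ and $\chi_r'$ are evaluated at $x-y$.

The first integral is at most $CJ_r$. Since $u'=V'-K''*\rho$ and $K''$ is a finite measure, the second is at most
$$CJ_r+C\iint\rho(y)\,|V'(x)-V'(y)|\,\chi_r(x-y)\,dx\,dy.$$
The last integral tends to $0$ as $r\to0$, uniformly in $N$ and $t$, by tightness and $\rho\le M$. Gronwall's lemma, (10), (11) and the convergence of the initial data now give
$$\lim_{r\to0}\limsup_{N\to\infty}\sup_{t\le T}J_r(t)=0.$$

We have $\|\rho^N-\chi_r*\rho^N\|_1\le J_r$. For fixed $r$, the functions $\chi_r*\rho^N$ are tight and converge uniformly along our subsequence, hence in $C([0,T];L^1)$. So the subsequence $\rho^N$ converges in $C([0,T];L^1)$ to some $\rho$.

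**Step 4: the limit.** By (2), (10) and (11), we can pass to the limit in (12), with time-dependent test functions, whenever $f(c)=0$ or $\{\rho=c\}$ is a null set. This gives Kružkov's inequality for all but countably many $c\in(0,M)$. For the remaining values, approach $c$ from above and from below and average the two inequalities. The values $c=0$ and $c=M$ together give (1).

Return to the original splitting $K=K_0+K_1$. We have $\mathcal E(\rho)\le C\int n<\infty$ and $\partial_xZ=L\rho$. The pointwise inequality $\operatorname{sgn}(\rho-c)L\rho\ge L|\rho-c|$ turns Kružkov's inequality into (4). Thus $\rho$ is admissible. By uniqueness the whole sequence converges, and the Theorem is proved for regular $K$.

## 7. Singular kernels

Now let $\int n=\infty$.

**Lemma 6.** *Let $\rho_j,\rho:[0,T]\to\mathcal D$ be weakly continuous, with $F_j\to F$ uniformly. Suppose that for every $\theta>0$ there is $C_\theta$ such that, for all $\delta>0$,*
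$$\limsup_j\int_0^T\!\!\iint\big(|\rho_j(x)-\rho_j(y)|-\theta\big)_+\,n(|x-y|+\delta)\,dx\,dy\,dt\le C_\theta.$$
*Then $\rho_j\to\rho$ in $L^1((0,T)\times\mathbb R)$.*

*Proof.* For small $\delta$, the function $\chi=n(|\cdot|+\delta)/(2\kappa(\delta))$ is a probability density. We have $\chi*\rho_j\to\chi*\rho$ pointwise and boundedly. On $Q=(0,T)\times(-R,R)$, Jensen's inequality gives
$$\limsup_j\|\rho_j-\chi*\rho\|_{L^1(Q)}\le\theta|Q|+C_\theta/\kappa(\delta).$$
Let $\delta\to0$, so that $\kappa(\delta)\to\infty$, and then let $\theta\to0$. This shows that $(\rho_j)$ is Cauchy in $L^1(Q)$. Its limit is $\rho$, and the uniform convergence of $F_j$ controls the tails. ∎

**Existence.** Replace $n$ by $n_\delta=n(\cdot+\delta)$. The resulting kernel is regular. Let $\rho^\delta$ be the solution from Section 6 with datum $\bar\rho$, and let $\mathcal E_\delta$ and $U^\delta=u[\rho^\delta]+Z^\delta$ be the corresponding quantities. Constants below may depend on $T$ and $\bar\rho$, but not on $\delta$.

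For $\theta>0$, apply Lemma 5 with
$$\eta_\theta(r)=-\int_0^M\frac{\min(r,c)\,(M-\max(r,c))}{M\,(f(c)+\theta)}\,dc.$$
Then $\eta_\theta''=1/(f+\theta)$, so $g'=f/(f+\theta)$ increases to $1$ on $(0,M)$ as $\theta\downarrow0$. By (H3), $f(c)\ge c_0c(M-c)$. Hence, for every $x$,
$$0\le-\eta_\theta(r)\le Cr\big(1+\log(M/r)\big)\le C\big(r+r|x|+Me^{-|x|}\big).$$
Integrate the inequality of Lemma 5 in time. Let $N\to\infty$, using Section 6 and Fatou's lemma, and then let $\theta\to0$. We obtain
$$\int_0^T\mathcal E_\delta(\rho^\delta)\,dt\le C+C\int|x|\rho^\delta(T).$$
On the other hand, the equation and (3) give
$$\sup_{t\le T}\int|x|\rho^\delta(t)\le\int|x|\bar\rho+\iint f(\rho^\delta)|U^\delta|\le C+C\Big(\int_0^T\mathcal E_\delta(\rho^\delta)\,dt\Big)^{1/2}.$$
Both left sides are finite, so both are bounded uniformly in $\delta$.

Thus the $\rho^\delta(t)$ are tight, $F^\delta_t$ is bounded in $L^2$, and $0\le F^\delta_x\le M$. By the Arzelà–Ascoli theorem, $F^\delta$ converges uniformly along a sequence $\delta\to0$. The limit is the distribution function of a weakly continuous curve $\rho$ in $\mathcal D$.

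Since $(|a-b|-\theta)_+\le|a-b|^2/\theta$, Lemma 6 gives $\rho^\delta\to\rho$ in $L^1$, hence also in $L^2$. Fatou's lemma gives $\int_0^T\mathcal E(\rho)\,dt<\infty$.

The fields $Z^\delta$ are bounded in $L^2$ by (3), and $K_1^\delta\to K_1$ in $L^1$. So $Z^\delta\rightharpoonup Z[\rho]$ in $L^2$, and $\rho$ is a weak solution. If $K_1$ is bounded, then also $(K_1^\delta)'\to K_1'$ in $L^1$, and (4) passes to the limit as in Step 4 of Section 6. Hence $\rho$ is admissible. This completes the proof of (a) and (b).

**Strong convergence of the particles.** By (b), $F^N\to F$ uniformly. Apply Lemma 5 with $\eta=r^2/2$, so that $g'=f>0$ on $(0,M)$.

If $|a-b|>\theta$, then $\max(a,b)>\theta$, and $\Gamma(a,b)$ is bounded below by a positive constant depending on $\theta$. For $h\le\theta\delta$ we also have $n(z+h/\max(a,b))\ge n(z+\delta)$. So the hypothesis of Lemma 6 holds, and $\rho^N\to\rho$ in $L^1((0,T)\times\mathbb R)$. The Theorem is proved. ∎

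## 8. Optimality of the exponent 1/2

Take $M=1$, $V=1$, $K=0$, and
$$v(r)=\min\big(1,(1/r-1)_+\big),\qquad \bar\rho=\mathbf 1_{[-1/2,0]}+\tfrac12\mathbf 1_{[0,1]}.$$
Let $X(y)=y-\frac12+(y-\frac12)_+$ for $y\ge0$. The quantile initial positions are $x_i(0)=X(ih)$.

While all gaps lie in $[h,2h]$, the scheme reads $\dot x_i=d_i/h-1$ for $i<N$, and $\dot x_N=1$. Let $\Pi$ be a Poisson variable with mean $t/h$. Then
$$x_i(t)=\mathbb E\,X(ih+h\Pi)-t$$
solves these equations, and its gaps do lie in $[h,2h]$.

By (b) and the law of large numbers, the exact solution has quantile function $X(y+t)-t$. In particular, its density is at least $1/2$ on its support.

Let $4$ divide $N$, and take $t=ih=1/4$. The particle $x_i(t)$ differs from the exact quantile by
$$h\,\mathbb E(\Pi-N/4)_+\sim(8\pi N)^{-1/2}.$$
Hence $\|F^N(1/4)-F(1/4)\|_\infty\ge cN^{-1/2}$, although $F^N(0)=F(0)$.
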